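\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\title[Cayley graphs with small separation profile]{A note on Cayley graphs \\ with small separation profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Dih}{Dih}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\C}{\mathbf{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We show that a finitely generated group whose finite subgroups have bounded order is either virtually free or has at least logarithmic separation profile. Without this bound, every unbounded non-decreasing function $f$ with $f(n^2)=O(f(n))$ is the profile of a one-ended non-hyperbolic group. The case $f=\log$ solves a problem raised by Mackay--MacManus--Spriano.
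\end{abstract}

\maketitle

\section*{Introduction}

The \textit{separation profile} of Benjamini, Schramm and Tim\'ar \cite{BST} records the cost of cutting the finite pieces of an infinite graph in half. For a graph $X$, the number $\sep_X(n)$ is the least $k$ such that from every subgraph $Y$ with at most $n$ vertices one can delete at most $k$ vertices and leave no component with more than $|Y|/2$ vertices. The growth type of this function is a quasi-isometry invariant of graphs of bounded degree, so a finitely generated group $G$ has a well-defined profile $\sep_G$. It is bounded for free groups, $\log n$ for cocompact Fuchsian groups, and $\sqrt n$ for $\Z^2$.

A basic problem is to decide which profiles occur, and what they say about the group. At the top of the range, Le Coz has built groups with prescribed, nearly linear profiles \cite{LeCoz}. The bottom of the range has looked more rigid. MacManus proved that a one-ended, locally finite, quasi-transitive graph which is quasi-isometric to a planar graph is quasi-isometric to the hyperbolic or the Euclidean plane \cite{MacManus}. In this class, then, $\log n$ is the smallest profile and it characterises hyperbolicity. Hume and Mackay \cite{HM} proved that $\sep_G$ is bounded exactly when $G$ is virtually free, and that every other \textit{finitely presented} group has $\sep_G\gtrsim\log n$. They also found finitely generated groups whose profile is unbounded but falls below any given unbounded function along a sparse sequence of scales. That construction gives no such bound at the scales in between.

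Recently, Mackay, MacManus and Spriano recorded the problem of finding a connected, locally finite, quasi-transitive graph which has logarithmic profile and is not hyperbolic \cite{MMS}. The results above also leave open whether the profile of a group can be unbounded and $o(\log n)$, and whether the gap below $\log n$ persists for torsion-free groups. In this note we answer all three questions.

\begin{restatable}{alphtheorem}{gapthm}\label{thm:gap}
Let $G$ be a finitely generated group whose finite subgroups have bounded order. Then either $G$ is virtually free, or $\sep_G(n)\gtrsim\log n$.
\end{restatable}

\begin{restatable}{alphtheorem}{realthm}\label{thm:real}
Let $f:\N\to[1,\infty)$ be unbounded and non-decreasing, with $f(n^2)=O(f(n))$. Then there is a one-ended, two-generated group $G$ with $\sep_G\simeq f$. This group is not finitely presented, and so is not hyperbolic.
\end{restatable}

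Theorem~\ref{thm:real} applies to $\log n$, to $(\log n)^\alpha$ for every $\alpha>0$, and to $\log\log n$. It also gives unbounded profiles which grow as slowly as we please at all scales. See Remark~\ref{rmk:final}.

\medskip

The proof of Theorem~\ref{thm:gap} borrows an isoperimetric step from \cite{MacManus}. Accessibility reduces us to a one-ended group, and there the inequality of Varopoulos forbids a small cut from enclosing a large set. In \cite{MacManus} the cuts come from Jordan curves, whereas ours come from a small profile. The new difficulty is that they only separate a finite subgraph, and a long relator may go around them. We show that a cut with $t$ edges which looks genuine up to a scale exponential in $t$ is genuine. An augmenting path argument then turns this into subgraphs of size $e^{O(k)}$ and treewidth at least $k$.

For Theorem~\ref{thm:real} we build tree decompositions whose torsos become planar, in fact paths and cycles, after dividing by a finite normal subgroup. We then let these subgroups grow and pass to a limit. Their orders determine the values of the profile, and the lengths of the cycles determine the scales at which these values are reached.

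\subsection*{Conventions}

Graphs may have parallel edges, $|Y|$ is the number of vertices of $Y$, and $\N=\{1,2,\dots\}$. We write $f\lesssim g$ if $f(n)\leq Cg(Cn)+C$ for some $C\in\N$ and all $n$, and $f\simeq g$ if also $g\lesssim f$. Actions on trees are without inversions. We refer to \cite{DD} for Bass--Serre theory and ends, and to \cite[Ch.~12]{Diestel} for tree decompositions.

Let $\tw_X(n)$ be the largest treewidth of a subgraph of $X$ with at most $n$ vertices. We use the following known facts.
\begin{enumerate}
\item[(T1)] We have $\sep_X\simeq\tw_X$. This is deduced in \cite{Hume} from a theorem of Dvo\v{r}\'ak and Norin \cite{DN}.
\item[(T2)] If $W$ is a set of vertices in a finite graph of treewidth $w$, then one can delete at most $w+1$ vertices so that each remaining component contains at most $|W|/2$ points of $W$ \cite{RS}.
\item[(T3)] If a finite graph has a family of pairwise intersecting connected subgraphs, and no set of fewer than $k$ vertices meets all of them, then its treewidth is at least $k-1$ \cite{ST}.
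\item[(T4)] If $X$ has a tree decomposition whose torsos are finite and of treewidth at most $w$, then $\tw_X\leq w$.
\end{enumerate}

\section{Groups with bounded torsion}

In this section $G$ is a group with a finite generating set $S$, and every finite subgroup of $G$ has order at most $M$. We write $X$ for the Cayley graph, with one edge from $g$ to $gs$ for each $g\in G$ and $s\in S$.

Recall that a finitely generated group is \textit{accessible} if it is the fundamental group of a finite graph of groups with finite edge groups, whose vertex groups are finitely generated with at most one end. This holds for finitely presented groups by Dunwoody \cite{Dunwoody}, and for groups whose finite subgroups have bounded order by Linnell \cite{Linnell}.

\subsection{Local cuts}

A \textit{cochain} is a complex function $c$ on oriented edges which changes sign when an edge is reversed. We write $c(\gamma)$ for its sum along a path $\gamma$. Call $c$ \textit{exact} if $c(\gamma)=0$ for every closed path, and \textit{$m$-closed} if this holds for closed paths of length at most $m$. The edges leaving a set of vertices define an exact cochain, so an $m$-closed cochain plays the role of a cut at scale $m$.

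Our aim is to show that local cuts with few edges are exact. The argument is modelled on the lemma of Scott and Delzant about direct limits of free products \cite{Scott,Delzant}. To allow for torsion we measure complexity by a von Neumann dimension, an idea which goes back to \cite{Linnell}.

Let $F$ be the free group on $S$. For quotients $H$ and $H'$ of $F$, we say that $H$ \textit{covers} $H'$ if $F\to H'$ factors through $F\to H$. A cover $H$ of $G$ has \textit{level $m$} if every relation of $G$ of length at most $m$ holds in $H$. It is an \textit{unfolding} if it acts on a tree with finite edge stabilisers so that every vertex stabiliser injects into $G$. Passing to a minimal subtree, we may take the action to be cocompact, and then the vertex stabilisers are finitely generated. Note that $G$ is an unfolding of every level.

Let $G$, and hence each of its covers, act on $\C G$ and $\ell^2G$ by $(h\varphi)(g)=\varphi(gh)$. For a finitely supported cochain $c$ and a word $w$, let $c_w(g)$ be the sum of $c$ along the path from $g$ labelled by $w$. Then $w\mapsto c_w$ is a crossed homomorphism $F\to\C G$. For a cover $H$ of $G$, this identifies $Z^1(H;\C G)$ with the space of finitely supported cochains which vanish on every closed path whose label is trivial in $H$. Let $Z(H)$ be the closure of this space among the square-summable cochains. If $H$ covers $H'$ then $Z(H')\subset Z(H)$, and if $H$ has level $m$ then every element of $Z(H)$ is $m$-closed.

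The space $Z(H)\subset(\ell^2G)^S$ is invariant under left translation, so it has a von Neumann dimension $\dim Z(H)\leq|S|$. We shall use that this dimension satisfies the rank--nullity formula, and that a proper closed invariant subspace has strictly smaller dimension \cite[Thm.~1.12]{Lueck}.

\begin{lemma}\label{lem:integer}
If $H$ is an unfolding, then $M!\cdot\dim Z(H)$ is an integer.
\end{lemma}

\begin{proof}
The vertex groups of $H$ are finitely generated subgroups of $G$, so they are accessible. After refining, $H$ acts cocompactly on a tree $T$ with finite edge stabilisers $H_e$, and with vertex stabilisers $H_v$ which are finitely generated, have at most one end, and inject into $G$. As an $H_v$-module, $\C G$ is a direct sum of copies of $\C H_v$. Hence $H^1(H_v;\C G)=0$.

Let $U$ be $\C G$ or $\ell^2G$, and fix a vertex $o$ of $T$. Given $p\in U$ and an $H$-equivariant $U$-valued cochain $\xi$ on $T$, define a crossed homomorphism by
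$$
\Phi(p,\xi)(h)=p-hp+\xi([o,ho]).
$$
The domain of $\Phi$ is $U\oplus\bigoplus_eU^{H_e}$, where sums run over orbit representatives. We have $\Phi(p,\xi)=0$ exactly when $v\mapsto p+\xi([o,v])$ is equivariant, so $\ker\Phi\cong\bigoplus_vU^{H_v}$.

For $U=\C G$, the map $\Phi$ is onto $Z^1(H;\C G)$. Indeed, in the affine action on $\C G$ defined by a crossed homomorphism, each $H_v$ has a fixed point. So there is a map $\psi:VT\to\C G$ which is equivariant for this affine action, and the crossed homomorphism is $\Phi(\psi(o),\delta\psi)$.

For $U=\ell^2G$, the map $\Phi$ is a bounded operator to $(\ell^2G)^S$ which commutes with left translation. As the $H_e$ are finite, the finitely supported vectors are dense in its domain. So the closure of its image is $Z(H)$, and
$$
\dim Z(H)=1+\sum_e\frac1{|H_e|}-\sum_v\frac1{|H_v|},
$$
where $1/\infty=0$. Every finite denominator is at most $M$.
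\end{proof}

\begin{lemma}\label{lem:common}
Let $H$ be an unfolding of level $m$. There is $m'\geq m$ such that, for every unfolding $H'$ of level $m'$, some unfolding of level $m$ covers both $H$ and $H'$.
\end{lemma}

\begin{proof}
Write $H$ as a finite graph of groups with finite edge groups and finitely generated vertex groups $H_v$ which inject into $G$. Each $H_v$ is the direct limit of a sequence of epimorphisms of finitely presented groups to which the incident edge groups lift. So $H$ is the direct limit of the corresponding graphs of groups. Lift $S$ to the first of these. Far enough along the sequence, the lifts generate and satisfy the finitely many relations of $G$ of length at most $m$. We obtain a finitely presented cover $L$ of $H$, of level $m$, with the same graph and edge groups as $H$ and with vertex groups $L_v$ mapping onto the $H_v$. Let $m'\geq m$ bound the lengths of the relators in a finite presentation of $L$ over $S$.

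If $H'$ is an unfolding of level $m'$, then $L$ covers $H'$. Let $H''$ be obtained from $L$ by replacing each $L_v$ with its image $L'_v$ in $H'$. The edge groups survive, since they inject into $G$. The group $H''$ has level $m$ and covers $H'$. It also covers $H$, because
$$
\ker(L_v\to H')\subset\ker(L_v\to G)=\ker(L_v\to H_v).
$$
Finally, each $L'_v$ acts on the tree of $H'$, and the incident edge groups are elliptic there because they are finite. Refining the splitting of $H''$ by these actions shows that $H''$ is an unfolding.
\end{proof}

\begin{lemma}\label{lem:stable}
There is $m_1\in\N$ such that $Z(H')$ consists of exact cochains for every unfolding $H'$ of level $m_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:integer}, $\dim Z(H)$ takes only finitely many values on unfoldings. Its maximum over the unfoldings of level $m$ is non-increasing in $m$, so it is equal to a constant $d$ for all $m\geq m_0$, say. Fix an unfolding $H$ of level $m_0$ with $\dim Z(H)=d$, and let $m_1$ be given by Lemma~\ref{lem:common}.

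Let $H'$ be an unfolding of level $m_1$, and let $H''$ be an unfolding of level $m_0$ covering $H$ and $H'$. Then $Z(H)\subset Z(H'')$ and $\dim Z(H'')\leq d$, so these spaces are equal. Thus $Z(H')\subset Z(H)$.

It remains to see that $Z(H)$ consists of exact cochains. For any $m\geq m_1$ we may choose $H'$ above to have level $m$ and $\dim Z(H')=d$. Then $Z(H)=Z(H')$, so every element of $Z(H)$ is $m$-closed.
\end{proof}

\begin{proposition}\label{prop:local}
There is an integer $\kappa\geq2$ such that, for all $t\geq0$, every $\kappa^t$-closed cochain supported on at most $t$ edges is exact.
\end{proposition}

\begin{proof}
Suppose first that $c$ is supported in the ball of radius $\rho\geq m_1$ about a vertex $x$, and is $4\rho$-closed. Let $\widetilde G$ be presented by $S$ and the relations of $G$ of length at most $4\rho$, and let $\widetilde X\to X$ be the covering of Cayley graphs. Distinct lifts of $x$ are more than $4\rho$ apart. So the pull-back of $c$ is supported in a union of $\rho$-balls which are more than $2\rho$ apart. Let $\tilde c$ be its part in one of these balls, so that $\tilde c$ pushes forward to $c$. A closed path of length at most $4\rho$ meets at most one of the balls. Hence $\tilde c$ is $4\rho$-closed, and therefore exact on $\widetilde X$. It defines a crossed homomorphism $\widetilde G\to\C\widetilde G$.

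Decompose $\widetilde G$ using Dunwoody's theorem. As in Lemma~\ref{lem:integer}, our crossed homomorphism is principal on each vertex group $\widetilde G_v$. The same then holds for its push-forward $w\mapsto c_w\in\C G$, which consequently vanishes on $\ker(\widetilde G_v\to G)$. Its zeros in $\ker(\widetilde G\to G)$ form a normal subgroup of $\widetilde G$. It therefore descends to the group $H'$ obtained by replacing all vertex and edge groups of $\widetilde G$ with their images in $G$. This is an unfolding of level $4\rho$, so $c$ is exact by Lemma~\ref{lem:stable}.

Now put $\kappa=6m_1$, and let $c$ be as in the statement with $t\geq1$. Choose at most $t$ balls of radius $\rho=m_1$ so that each edge of the support lies in one of them. Whenever two centres are within $5\rho$ of each other, discard one and replace $\rho$ by $6\rho$. This process stops with $\rho\leq6^{t-1}m_1$, so $c$ is $4\rho$-closed. The remaining balls are more than $3\rho$ apart, so the part of $c$ in each ball is also $4\rho$-closed. Each part is exact by the first case.
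\end{proof}

\subsection{Short linkages}

Next we prove a form of Menger's theorem with control on the lengths of the paths. Results of this kind for general graphs are due to Pyber and Tuza \cite{PT}. We need the bound to be exponential with a fixed base. For this we apply Proposition~\ref{prop:local} to the \textit{difference} of two cuts, which may have far fewer edges than either.

\begin{proposition}\label{prop:menger}
Let $Y_0\subset X$ be a finite connected subgraph, and let $A,B\subset VY_0$ be disjoint sets which cannot be separated in $X$ by fewer than $k$ edges. Then the same is true in some subgraph $Y\supset Y_0$ with $|Y|\leq\mu^k|Y_0|$, where $\mu=2\kappa^2+1$.
\end{proposition}

\begin{proof}
We construct finite connected subgraphs $Y_0\subset Y_1\subset\dots\subset Y_k$ and flows $\eta_j$ of value $j$ from $A$ to $B$, starting from $\eta_0=0$. The flow $\eta_j$ will be supported in $Y_j$ and take values in $\{-1,0,1\}$. In particular, at least $j$ edges of $Y_j$ leave any vertex set which contains $A$ and misses $B$.

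Suppose that $j<k$ and that we have reached $Y_j$ and $\eta_j$. Call an oriented edge $e$ \textit{free} if $\eta_j(e)<1$. There is a path of free edges from $A$ to $B$, since otherwise exactly $j$ edges would leave the set of vertices reachable from $A$ by such paths. Give the edges of $Y_j$ cost $0$ and all other edges cost $1$. Let $P$ be a simple free path from $A$ to $B$ of least cost $\Lambda$. Put $Y_{j+1}=Y_j\cup P$, and obtain $\eta_{j+1}$ by adding a unit flow along $P$. Then $|Y_{j+1}|\leq|Y_j|+\Lambda$, and our task is to bound $\Lambda$.

Let $d(v)$ be the least cost of a free path from $A$ to $v$, or $\Lambda$ if there is no such path of cost at most $\Lambda$. So $d=0$ on $A$ and $d=\Lambda$ on $B$. Across an edge outside $Y_j$, the function $d$ changes by at most $1$. An oriented edge $e$ of $Y_j$ along which $d$ strictly increases is not free, so $\eta_j(e)=1$.

A \textit{gap} is a pair $a<b$ of consecutive values of $d$ on $VY_j$, and its \textit{length} is $b-a$. The lengths of the gaps sum to $\Lambda$. Let $c_{ab}$ be the cochain which is $1$ on the edges of $Y_j$ oriented from $\{d\leq a\}$ to $\{d\geq b\}$, and is supported on these edges. We make three observations.
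\begin{enumerate}
\item[(i)] \textit{The support of $c_{ab}$ has exactly $j$ edges.} These are all the edges of $Y_j$ leaving $\{d\leq a\}$, and each carries one unit of flow outwards.

\item[(ii)] \textit{The cochain $c_{ab}$ is $(b-a)$-closed.} Let $h=\min(b,\max(a,d))$. Then $\delta h=(b-a)c_{ab}$ on $Y_j$, and $|\delta h|\leq1$ elsewhere. So a closed path on which $c_{ab}$ does not vanish uses at least $b-a$ edges outside $Y_j$, as well as an edge of $Y_j$.

\item[(iii)] \textit{The cochain $c_{ab}$ is not exact, nor is $c_{ab}-c_{a'b'}$ for any gap $a'<b'$ with $a'\geq b$.} Some $v\in VY_j$ is reached from $A$ by a cheapest free path $Q$ of cost $b$ (if $b=\Lambda$, take $Q=P$). Along $Q$, the function $d$ equals the cost incurred so far, so it does not change across edges of $Y_j$. Thus $Q$ avoids the supports of both cochains. Close up $Q$ by a path in $Y_j$. On the resulting closed path, $c_{ab}$ sums to $-1$ and $c_{a'b'}$ sums to $0$.
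\end{enumerate}
By these observations and Proposition~\ref{prop:local}, every gap has length less than $\kappa^j$.

We claim that for $0\leq t\leq j$, at most $|Y_{j-t}|$ gaps have length at least $\kappa^{2t}$. Let $a<b$ and $a'<b'$ be two such gaps with $b\leq a'$, and suppose that $d$ takes no value in $[b,a']$ on $VY_{j-t}$. Then $c_{ab}$ and $c_{a'b'}$ agree on $Y_{j-t}$. Each has at least $j-t$ of its $j$ edges there, because $Y_{j-t}$ carries the flow $\eta_{j-t}$. So their difference is supported on at most $2t$ edges. It is $\kappa^{2t}$-closed by (ii), hence exact by Proposition~\ref{prop:local}, contradicting (iii). Thus $d$ takes a value on $VY_{j-t}$ between any two of these gaps. It also takes the value $\Lambda$ after the last of them, and the claim follows.

Sorting the gaps by length, we get $\Lambda\leq\sum_{t=0}^j\kappa^{2t+2}|Y_{j-t}|$. If $|Y_i|\leq\mu^i|Y_0|$ for all $i\leq j$, then
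$$
|Y_{j+1}|\leq\mu^j|Y_0|\Big(1+\kappa^2\sum_{t\geq0}(\kappa^2/\mu)^t\Big)\leq\mu^{j+1}|Y_0|.
$$
So we may take $Y=Y_k$.
\end{proof}

\subsection{One-ended groups}

Assume now that $G$ is one-ended. Let $\beta(n)$ be the size of a ball of radius $n$ in $X$, and let $\delta\Omega$ be the set of edges leaving a vertex set $\Omega$. We need the inequality of Varopoulos, in the form given by Coulhon and Saloff-Coste \cite{CSC}.

\begin{theorem}[Varopoulos, Coulhon--Saloff-Coste]
There is $c_0>0$ such that every finite $\Omega\subset VX$ satisfies
$$
|\Omega|\leq c_0\,|\delta\Omega|\cdot\min\{n:\beta(n)>2|\Omega|\}.
$$
\end{theorem}

A group with $\beta(n)-\beta(n-1)\leq n$ for some $n\geq1$ is virtually cyclic \cite{WvdD}. So in our case $\beta(n)>n^2/2$, and there is $c_1\in\N$ with
\begin{equation}\label{eq:iso}
|\Omega|\leq c_1|\delta\Omega|^2
\end{equation}
for every finite $\Omega\subset VX$.

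Fix $k\in\N$. Let $W$ consist of $3k$ vertices spaced at distance $c_1k^2$ along a geodesic segment $Y_0$, with $|Y_0|\leq3c_1k^3$. Let $A,B\subset W$ be disjoint sets of size $k$. We claim that they cannot be separated in $X$ by fewer than $k$ edges. Deleting fewer than $k$ edges leaves at most $k$ components, exactly one of which is infinite. By \eqref{eq:iso}, each finite component contains at most one point of $W$. So both $A$ and $B$ meet the infinite component, as claimed.

Apply Proposition~\ref{prop:menger} to each of the at most $3^{3k}$ pairs $(A,B)$, and let $Y$ be the union of the resulting subgraphs. Then $|Y|\leq\nu^k$ for some $\nu\in\N$ independent of $k$. Let $w$ be the treewidth of $Y$. Take the set of vertices given by (T2) and delete the edges incident to it, of which there are at most $2|S|(w+1)$. Every component of what remains of $Y$ contains at most $3k/2$ points of $W$. We can therefore divide the components into two classes, each containing at least $k$ points of $W$: add components to the first class in decreasing order of their number of points, and stop once it has at least $k$. So the deleted edges separate some pair $(A,B)$ in $Y$, and $2|S|(w+1)\geq k$. That is,
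$$
\tw_X(\nu^k)\geq\frac{k}{2|S|}-1
$$
for every $k$. Together with (T1), this proves the following.

\begin{theorem}\label{thm:oneend}
Let $G$ be a one-ended, finitely generated group whose finite subgroups have bounded order. Then $\sep_G(n)\gtrsim\log n$.
\end{theorem}

Accessibility now gives the general case.

\gapthm*

\begin{proof}
Decompose $G$ using Linnell's theorem. If every vertex group is finite, then $G$ is virtually free. Otherwise some vertex group is finitely generated and one-ended. Its Cayley graph is a subgraph of a Cayley graph of $G$, and Theorem~\ref{thm:oneend} applies to it.
\end{proof}

\section{Groups with unbounded torsion}\label{sec:unbounded}

Our examples are limits of virtually free groups, obtained by repeatedly subdividing the edges of a graph of groups and taking finite quotients of the new vertex groups. These are folding sequences, of the kind Dunwoody used to build inaccessible groups \cite{Folding}. The idea of bounding the profile by lifting small subgraphs to a virtually free group comes from \cite{HM}.

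Throughout this section, $4\leq r_0\leq r_1\leq\cdots$ is a sequence of powers of $2$. We write $\Dih(r)=\langle\sigma,\tau\mid\sigma^2,\tau^2,(\sigma\tau)^r\rangle$.

\subsection{The construction}

We define epimorphisms $G_0\to G_1\to\cdots$, starting from
$$
G_0=\langle a\mid a^4\rangle*\langle b\mid b^4\rangle.
$$
The group $G_i$ will be the fundamental group of a graph of finite $2$-groups. The underlying graph will be a path with at least one edge, and the following will hold.
\begin{enumerate}
\item[(a)] The generators $a$ and $b$ lie in the first and last vertex groups respectively.
\item[(b)] Every edge group has order $2^i$ and is proper in both adjacent vertex groups.
\item[(c)] For every edge group $C$, one of the adjacent vertex groups has a central involution outside $C$.
\item[(d)] Every vertex group has a normal subgroup which lies in the incident edge groups and has cyclic or dihedral quotient.
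\end{enumerate}
All of this is clear for $G_0$. Given $G_i$, we carry out the following at every edge.

Let $C$ be the edge group and $A$, $B$ the adjacent vertex groups, named so that $B$ has a central involution $w\notin C$. As $C$ is a proper subgroup of the $2$-group $A$, it has index two in some $A'\leq A$. Put $B'=C\times\langle w\rangle$ and $D=A'*_CB'$. Then $C$ is normal in $D$, and $D/C$ is infinite dihedral. Since
$$
A*_CB=A*_{A'}D*_{B'}B,
$$
we may subdivide the edge by a new vertex with group $D$ without changing $G_i$. We call the result, over all edges, the \textit{subdivided splitting} of $G_i$.

Write $r=r_i$, and define $\theta:D\to A'\times\Dih(r)$ by
$$
\theta(x)=(x,1)\ \text{ for }x\in C,\qquad\theta(x)=(x,\sigma)\ \text{ for }x\in A'\setminus C,\qquad\theta(w)=(1,\tau).
$$
This homomorphism is injective on $A'$ and on $B'$, and its image $P$ is a finite $2$-group. For $x\in A'\setminus C$ we have $\theta(xw)^{r/2}=(x^{r/2},(\sigma\tau)^{r/2})$, and $x^{r/2}\in C$ because $r/2$ is even. It follows that $P/C\cong\Dih(r)$, so that $|P|=2^{i+1}r\geq2^{i+3}$. It also follows that $P$ contains $(1,(\sigma\tau)^{r/2})$, which is a central involution lying outside $\theta(A')$ and $\theta(B')$.

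Let $G_{i+1}$ be the quotient of $G_i$ obtained by replacing every $D$ in the subdivided splitting with the corresponding $P$. All edge groups now have order $2^{i+1}$. An old vertex group of this order equals its incident edge groups, and we remove it by collapsing one incident edge. Every remaining edge is adjacent to a new vertex, so (a)--(d) hold. At least two vertices remain. Indeed, for $i=0$ none is removed, and for $i\geq1$ the vertices created at this step and the previous one have groups of order at least $2^{i+2}$.

Let $G$ be the direct limit of the $G_i$. Each vertex group of $G_i$ embeds in a vertex group of $G_{i+1}$, and hence in $G$. Write $X_i$ and $X$ for the Cayley graphs of $G_i$ and $G$ with respect to $\{a,b\}$.

\begin{lemma}\label{lem:ends}
The group $G$ is one-ended and not finitely presented.
\end{lemma}

\begin{proof}
No map $G_i\to G_{i+1}$ is injective, so $G$ is not finitely presented, and in particular it is infinite. Suppose $G$ acts on a tree with one orbit of edges and finite edge stabilisers, and choose $i$ with $2^i$ greater than their order. An edge group of $G_i$ fixes no edge of this tree, so it fixes exactly one vertex. The adjacent vertex groups are finite, so they fix this same vertex. Moving along the path, we see that all vertex groups of $G_i$ fix a common vertex, and hence so does $G$. By Stallings' theorem, $G$ is one-ended.
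\end{proof}

\subsection{The upper bound}

Both splittings of $G_i$ give tree decompositions of $X_i$, indexed by their Bass--Serre trees. The bags are the cosets of the vertex groups, and the adhesion sets are the cosets of the edge groups. Indeed, the bags containing $g$ form the translate by $g$ of the fundamental path, and every edge of $X_i$ lies in a bag by (a).

If $a$ belongs to a vertex group other than the first, then it belongs to all edge groups in between, and similarly for $b$. So, ignoring parallel edges, the torso at a vertex group $P$ is a subgraph of the Cayley graph of $P$ with respect to $E\cup E'$. Here $E$ and $E'$ are the incident edge groups, and at the two ends of the path the missing one is taken to be $\langle a\rangle$ or $\langle b\rangle$.

The point of the next bound is that it does not depend on the $r_j$.

\begin{lemma}\label{lem:width}
Every finite subgraph of $X_i$ has treewidth at most $12\cdot2^i$.
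\end{lemma}

\begin{proof}
Let $P$, $E$, $E'$ be as above for the splitting into finite groups, and let $J\lhd P$ be given by (d). Replacing $E$ and $E'$ by $JE$ and $JE'$, we may assume that both contain $J$ and have order at most $4\cdot2^i$. Let $R/J$ be a cyclic subgroup of index at most two in $P/J$. The subgroups of the cyclic $2$-group $R/J$ are nested and are normal in $P/J$. So one of $E\cap R$ and $E'\cap R$ contains the other, and it is a normal subgroup $N$ of $P$.

The images of $E$ and $E'$ in $P/N$ have order at most two. So collapsing the cosets of $N$ turns the torso into a disjoint union of paths and cycles, which has a tree decomposition with bags of size at most three. Pulling this back, the torso has treewidth less than $3|N|\leq12\cdot2^i$. Now apply (T4).
\end{proof}

\begin{lemma}\label{lem:girth}
Every non-trivial element $g$ of $\ker(G_i\to G_{i+1})$ has word length $|g|\geq2r_i-1$.
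\end{lemma}

\begin{proof}
Let $T$ be the tree of the subdivided splitting of $G_i$, and let $T'$ be the tree of $G_{i+1}$ before any edges are collapsed. The natural map $T\to T'$ is locally injective at the old vertices. Let $o\in T$ be the first vertex of the fundamental path. Its group injects into $G_{i+1}$, so $go\neq o$. The segment $[o,go]$ maps to a closed path in $T'$, so two of its consecutive edges have the same image. These edges are distinct cosets $uE$ and $u'E$ in one coset of some $D$, where $E$ is $A'$ or $B'$, and $\theta(u^{-1}u')\in\theta(E)$.

A geodesic from $1$ to $g$ in $X_i$ meets both of these adhesion sets, and we may take $u$ and $u'$ to lie on it. Its segment between them gives a path in the torso of no greater length. So $u^{-1}u'$ is a product of at most $|g|$ elements of $A'\cup B'$. On the other hand, its image in $D/C=\langle\sigma\rangle*\langle\tau\rangle$ lies outside $E/C$, while its image in $\Dih(r_i)$ lies in the image of $E$. The former is therefore a non-trivial power of $(\sigma\tau)^{r_i}$ multiplied by at most one letter, and has length at least $2r_i-1$.
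\end{proof}

As the $r_j$ are non-decreasing, Lemma~\ref{lem:girth} shows that every closed path in $X$ of length at most $r_i$ lifts to a closed path in $X_i$. In a subgraph of $X$ with at most $r_i$ vertices every cycle is this short, so each component lifts isomorphically to $X_i$. From Lemma~\ref{lem:width} we obtain the following.

\begin{proposition}\label{prop:upper}
For all $i\geq0$ we have $\tw_X(r_i)\leq12\cdot2^i$.
\end{proposition}

\subsection{The lower bound}

Let $\ell_i$ be the largest word length of an element of a vertex group of $G_i$, so that $\ell_0=2$. The group $\Dih(r)$ has diameter $r$ with respect to $\{\sigma,\tau\}$. Hence every element of a new vertex group $P$ of $G_{i+1}$ is a product of at most $r_i+1$ elements of $A'\cup B'$, and
\begin{equation}\label{eq:length}
\ell_{i+1}\leq(r_i+1)\ell_i.
\end{equation}

\begin{proposition}\label{prop:lower}
If $i\geq1$ and $r_i\geq2^{5i}\ell_i^2$, then $\tw_X(r_i^2)\geq2^i-1$.
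\end{proposition}

\begin{proof}
Write $k=2^i$, $\ell=\ell_i$ and $r=r_i$. Let $C$ be an edge group of $G_i$, and let $P$ be the vertex group inserted in this edge. We view $C\lhd P$ as subgroups of $G$, acting on $X$ on the left. We shall find $k$ disjoint connected `rows' and $k$ disjoint connected `columns', with every row meeting every column.

Join $1$ to each element of $C$ by a geodesic, and let $K$ be the union of the $C$-translates of these paths. Then $K$ is connected, contains $C$, and has at most $k^2\ell$ vertices. For a given $u$, at most $|K|^2\leq k^4\ell^2$ elements $u'$ satisfy $uK\cap u'K\neq\emptyset$. Since $|P|\geq k^5\ell^2$, we can choose $u_1=1,u_2,\dots,u_k\in P$ with the $u_jK$ pairwise disjoint. These are the columns.

Let $Q$ be a union of geodesics from $1$ to the $u_j$. By \eqref{eq:length} we have $|Q|\leq2kr\ell$. Let $T$ be a maximal subtree of $CQ$ which contains $1$ and meets each $C$-orbit of vertices at most once. Then $CT$ contains every vertex of $Q$. Otherwise some edge of $Q$ would leave the vertex set of $CT$, and a translate of this edge would extend $T$. The rows are the $k$ trees $cT$ with $c\in C$, which are disjoint because $C$ acts freely. Each row contains a point of $Cu_j=u_jC\subset u_jK$ for every $j$.

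The subgraphs $cT\cup u_jK$ are connected and pairwise intersect, and a set of fewer than $k$ vertices misses some row and some column. By (T3), their union has treewidth at least $k-1$. It has at most $k^3\ell+2k^2r\ell\leq r^2$ vertices.
\end{proof}

It remains only to choose the $r_i$.

\realthm*

\begin{proof}
Choose $s\in\N$ so that $\lambda=2^s$ satisfies $f(n^2)\leq\lambda f(n)$ for all $n$. Choose $q\in\N$ so large that $p=s(q+1)$ satisfies $2^q\geq16p$. For $j\geq0$, let $\rho_j$ be the least number of the form $2^{2^m}$, with $m\geq1$, such that $f(\rho_j)\geq2^{jp}f(4)$. Then $\rho_0=4$, and by minimality
\begin{equation}\label{eq:f}
2^{jp}f(4)\leq f(\rho_j)\leq\lambda2^{jp}f(4).
\end{equation}
Since $2^p=\lambda^{q+1}$, this gives $f(\rho_{j+1})\geq\lambda^qf(\rho_j)$. So at least $q$ squarings are needed to pass from $\rho_j$ to $\rho_{j+1}$, and $\rho_{j+1}\geq\rho_j^{16p}$.

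Put $r_i=\rho_j$ for $jp\leq i<(j+1)p$, and let $G$ be the resulting group. By Lemma~\ref{lem:ends}, it is one-ended and not finitely presented.

We check the hypothesis of Proposition~\ref{prop:lower} at the positive multiples of $p$. Suppose that $2^{jp}$ and $\ell_{jp}$ are at most $\rho_j$, as is the case for $j=0$. For $i=(j+1)p$ we then have $2^i\leq\rho_j^{2p}$, and $\ell_i\leq\rho_j(\rho_j+1)^p\leq\rho_j^{3p}$ by \eqref{eq:length}. Hence
$$
2^{5i}\ell_i^2\leq\rho_j^{16p}\leq\rho_{j+1}=r_i,
$$
which also continues the induction.

Now let $j\geq1$ and $\rho_j^2\leq n\leq\rho_{j+1}^2$, so that $n\leq\rho_{j+2}$. Propositions~\ref{prop:upper} and~\ref{prop:lower} give
$$
2^{jp}-1\leq\tw_X(n)\leq12\cdot2^{(j+2)p},
$$
while \eqref{eq:f} gives $2^{jp}f(4)\leq f(n)\leq\lambda^22^{(j+1)p}f(4)$. Thus $\tw_X\simeq f$, and so $\sep_G\simeq f$ by (T1).
\end{proof}

\begin{remark}\label{rmk:final}
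We finish with two comments on the scope of these results.

First, every unbounded non-decreasing $g:\N\to[1,\infty)$ dominates a function $f$ as in Theorem~\ref{thm:real}. Put $x_0=1$ and $x_m=\min\{2x_{m-1},g(2^{2^m})\}$. Then let $f(1)=1$, and $f(n)=x_m$ for $2^{2^m}\leq n<2^{2^{m+1}}$. This function is unbounded and non-decreasing, with $f\leq g$ and $f(n^2)\leq2f(n)$. So no unbounded upper bound on the profile forces a finitely generated group to be virtually free, or even to have more than one end.

Second, the groups of Section~\ref{sec:unbounded} are infinitely presented and contain arbitrarily large finite subgroups. When $f\not\gtrsim\log n$ both features are unavoidable, by \cite{HM} and Theorem~\ref{thm:gap} respectively. We do not know whether a non-hyperbolic group with profile $\log n$ can be torsion-free or finitely presented.
\end{remark}

\end{document}
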